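\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=28mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{alphdefn}[alphthm]{Definition}
\newtheorem{alphques}[alphthm]{Question}

\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\E{\mathscr{E}}
\def\I{\mathscr{I}}
\def\C{\mathscr{C}}
\def\L{\mathbf{L}}
\def\M{\mathcal{M}}
\def\Nd{\mathcal{N}}
\def\W{\mathcal{W}}
\def\B{\mathfrak{B}}
\def\K{\mathfrak{K}}
\def\r{\mathrm{r}}
\def\s{\mathrm{s}}
\def\HS{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

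\begin{document}

\title{Morita and stable rigidity for ideals in uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify geometric ideals in uniform Roe algebras up to Morita equivalence and up to stable isomorphism, with no countability assumption. Morita equivalence corresponds to coarse equivalence of the associated coarse spaces, while stable isomorphism corresponds to a strictly finer relation. Bijective rigidity holds for $\sigma$-unital geometric ideals and fails in general. We also show that a stable isomorphism between arbitrary ideals preserves their geometric parts, which answers a question of Jiang and Zhang on ghostly ideals. Morita rigidity fails for ghostly ideals: we construct an expander whose ghost ideal is generated by its averaging projection.
\end{abstract}

\maketitle

\noindent\textit{Mathematics Subject Classification} (2020): 47L20, 46L08, 51F30, 05C80.\\
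\textit{Keywords: Uniform Roe algebras, Geometric ideals, Ghostly ideals, Rigidity, Morita equivalences}

\section{Introduction}

Let $(X,d)$ be a discrete metric space of bounded geometry. Its \emph{uniform Roe algebra} $C^*_u(X)$ is the norm closure of the operators on $\ell^2(X)$ of \emph{finite propagation}, that is, those whose matrices vanish outside some band $\{d(x,y)\leq R\}$. Algebras of this kind come from Roe's index theory on open manifolds (see \cite{Roe03}), and the rigidity problem asks how much of $X$ they remember.

The first rigidity theorem is due to \v{S}pakula and Willett \cite{SW13} and assumes Property A. Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW22} proved in general that $C^*_u(X)$ and $C^*_u(Y)$ are Morita equivalent exactly when $X$ and $Y$ are coarsely equivalent. Vignati \cite{Vig26} then showed that an isomorphism yields a bijective coarse equivalence. For abstract coarse spaces, partial results were obtained in \cite{BF21,BFV22,MV24}, and T.~Zhang \cite{Zha26a} recently extended Vignati's theorem to all coarse spaces of bounded geometry in which the diagonal is an entourage.

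Ideals lead to coarse structures which do not contain the diagonal. Following Chen and Wang \cite{CW04}, a non-zero ideal $I$ in $C^*_u(X)$ determines the coarse structure $\I(I)$ consisting of the sets $\{(x,y) : |T(x,y)|\geq\varepsilon\}$ with $T\in I$ and $\varepsilon>0$. The uniform Roe algebra of $(X,\I(I))$ is the closure of the finite propagation operators in $I$. We call it the \emph{geometric part} of $I$ and denote it by $I^\circ$. The ideal is \emph{geometric} if $I=I^\circ$. There are three natural ways to compare such coarse spaces.

\begin{alphdefn}\label{def:A}
Let $(X,\E_X)$ and $(Y,\E_Y)$ be coarse spaces, and let $\L_X$ and $\L_Y$ be the families of subsets whose diagonals are entourages. The two spaces are
\begin{enumerate}
\item \emph{coarsely equivalent} (Skandalis, Tu and Yu \cite{STY02}) if some coarse structure on $X\sqcup Y$ restricts to $\E_X$ and $\E_Y$, is generated by its entourages in $Y\times(X\sqcup Y)$, and is also generated by those in $X\times(X\sqcup Y)$;
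\item \emph{strongly coarsely equivalent} if there are maps $f:X\to Y$ and $g:Y\to X$ taking entourages to entourages, such that $\{(gf(x),x):x\in L\}\in\E_X$ and $\{(fg(y),y):y\in L'\}\in\E_Y$ for all $L\in\L_X$ and $L'\in\L_Y$;
\item \emph{bijectively coarsely equivalent} if $(h\times h)(\E_X)=\E_Y$ for some bijection $h:X\to Y$.
\end{enumerate}
\end{alphdefn}

Each condition implies the one before it, and (1) and (2) agree when both diagonals are entourages. The main theorem of Jiang and Zhang \cite{JZ25} says that, for geometric ideals,
\[
\text{stable isomorphism}\ \Longrightarrow\ \text{coarse equivalence}\ \Longrightarrow\ \text{Morita equivalence},
\]
and that both arrows reverse when the associated ideals in the spaces are countably generated. Under that hypothesis the algebras are $\sigma$-unital, so the two outer relations coincide. This leaves the following question.

\begin{alphques}
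Which relations between coarse spaces correspond to Morita equivalence and to stable isomorphism of geometric ideals in general? Does bijective rigidity pass to ideals? What remains true for ideals which are not geometric?
\end{alphques}

Our main result is the following. The set $X\times\NN$ carries the stabilised coarse structure of Section \ref{ssec:coarse}.

\begin{alphthm}\label{thm:main}
Let $I_X$ and $I_Y$ be non-zero geometric ideals in the uniform Roe algebras of discrete metric spaces $X$ and $Y$ of bounded geometry. Equip $X$ and $Y$ with the coarse structures $\I(I_X)$ and $\I(I_Y)$.
\begin{enumerate}
\item $I_X$ and $I_Y$ are Morita equivalent if and only if $X$ and $Y$ are coarsely equivalent.
\item $I_X$ and $I_Y$ are stably isomorphic if and only if $X\times\NN$ and $Y\times\NN$ are bijectively coarsely equivalent, if and only if $X$ and $Y$ are strongly coarsely equivalent.
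\item Suppose that $I_X$ is $\sigma$-unital. Then $I_X$ and $I_Y$ are isomorphic if and only if $X$ and $Y$ are bijectively coarsely equivalent.
\end{enumerate}
Apart from the last clause of (2), all of this holds for the uniform Roe algebras of arbitrary connected coarse spaces of bounded geometry, unital or not.
\end{alphthm}

Thus the second arrow above can always be reversed. The first cannot, and the hypothesis in (3) cannot be dropped.

\begin{alphthm}\label{thm:sharp}
\begin{enumerate}
\item For every infinite discrete metric space $X$ of bounded geometry, $C^*_u(X)$ contains $2^{2^{\aleph_0}}$ geometric ideals which are pairwise Morita equivalent and pairwise not stably isomorphic.
\item There are subspaces $X,Y\subseteq\NN$ and isomorphic geometric ideals in $C^*_u(X)$ and $C^*_u(Y)$ whose coarse spaces are not bijectively coarsely equivalent.
\end{enumerate}
\end{alphthm}

For the ghostly ideals of Wang and Zhang \cite{WZ23}, it is asked in \cite[Question 7.2(2)]{JZ25} whether a stable isomorphism forces a coarse equivalence. This is true for every ideal.

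\begin{alphthm}\label{thm:ideals}
Let $I_X$ and $I_Y$ be arbitrary non-zero ideals in the uniform Roe algebras of connected coarse spaces $X$ and $Y$ of bounded geometry. Every isomorphism $I_X\to I_Y$ maps $I_X^\circ$ onto $I_Y^\circ$, and every isomorphism $I_X\otimes\K\to I_Y\otimes\K$ maps $I_X^\circ\otimes\K$ onto $I_Y^\circ\otimes\K$. In either case, $(X,\I(I_X))$ and $(Y,\I(I_Y))$ are strongly coarsely equivalent.
\end{alphthm}

Morita equivalence is not enough here, even for ghostly ideals.

\begin{alphthm}\label{thm:ghost}
There is a coarse disjoint union $Y$ of $4$-regular expander graphs such that the ideal of ghost operators in $C^*_u(Y)$ is generated by the averaging projection. Consequently, for ghostly ideals, neither Morita equivalence nor coarse equivalence of the associated coarse spaces implies the other.
\end{alphthm}

In particular, \cite[Question 7.2(1)]{JZ25} has a negative answer. Guo, Qian and Wang \cite{GQW26} characterised the expanders with the property in Theorem \ref{thm:ghost} and classified the ideals in their uniform Roe algebras. We know of no earlier example of such an expander.

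The positive results come from representing an imprimitivity bimodule as a space of operators $\ell^2(X)\to\ell^2(Y)$. The paving theorem of Marcus, Spielman and Srivastava \cite{MSS15} shows that the $\varepsilon$-supports of these operators compose like entourages, and a fourth moment estimate shows that there are enough of them. The estimate is adapted from T.~Zhang \cite{Zha26a}, who proved it for a unitary between unital algebras and combined it with an elementary $\ell^1$-paving. The use of Hall's theorem in Theorem \ref{thm:main}(3) has precedents in \cite{WW20,Vig26,Zha26a}. Theorem \ref{thm:ghost} rests on a determinant inequality for random graphs. It is inspired by the entropy inequalities of Bowen \cite{Bow10} and of Backhausz and Szegedy \cite{BS19}, and by Austin's entropic approach to tempered representations \cite{Aus25}.

Section \ref{sec:pre} contains the preliminaries, and Section \ref{sec:corr} compares the notions in Definition \ref{def:A}. We prove Theorem \ref{thm:main}(1) in Section \ref{sec:morita}, and the rest of Theorem \ref{thm:main} together with Theorem \ref{thm:ideals} in Section \ref{sec:rigid}. Sections \ref{sec:ex} and \ref{sec:ghost} prove Theorems \ref{thm:sharp} and \ref{thm:ghost}.

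\section{Preliminaries}\label{sec:pre}

\subsection{Standard notation}
We write $\NN=\{1,2,\dots\}$ and $\K=\K(\ell^2(\NN))$. Ideals in $C^*$-algebras are closed, two-sided and non-zero. Functions in $\ell^\infty(X)$ act as diagonal operators, and $\chi_L$ is the projection onto $\ell^2(L)$. For a bounded operator $T:\ell^2(X)\to\ell^2(Y)$, put $T(y,x)=\langle T\delta_x,\delta_y\rangle$ and
\[
\supp(T)=\{(y,x):T(y,x)\neq0\},\qquad \supp_\varepsilon(T)=\{(y,x):|T(y,x)|\geq\varepsilon\}.
\]

For a relation $E\subseteq Y\times X$, let $\r(E)\subseteq Y$ and $\s(E)\subseteq X$ be its projections, and let $\deg E$ be the supremum of the cardinalities of its rows and columns. Note that $\deg\supp_\varepsilon(T)\leq\|T\|^2/\varepsilon^2$. A \emph{matching} is a relation of degree at most one. By greedy colouring, a relation $E$ of finite degree is a finite disjoint union of matchings. Hence every bounded function on $E$ is the matrix of a bounded operator, and we write $\chi_E$ for the operator given by the constant function $1$. Relations are composed like matrices. The graph of a map is $\Gr(f)=\{(f(x),x)\}$, and $\Delta_L=\{(x,x):x\in L\}$.

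\subsection{Notions from coarse geometry}\label{ssec:coarse}
We use the conventions of \cite{JZ25}. A \emph{(connected) coarse structure} on a non-empty set $X$ is a family $\E$ of subsets of $X\times X$, called \emph{entourages}, which contains the finite sets and is closed under subsets, finite unions, inverses and composition. It is \emph{unital} if $\Delta_X\in\E$. All our coarse spaces have \emph{bounded geometry}, meaning that entourages have finite degree. Put
\[
\L(\E)=\{\r(E):E\in\E\}=\{L\subseteq X:\Delta_L\in\E\}.
\]
A metric $d$ gives the coarse structure $\E_d$ of sets on which $d$ is bounded. We write $\Nd_R(L)$ for the $R$-neighbourhood of $L$.

For a family $\C$ of relations in $Y\times X$, let $\C^s$ consist of the subsets of the sets
\[
\{((y,i),(x,j)):(y,x)\in C,\ i,j\leq m\}\qquad(C\in\C,\ m\in\NN).
\]
The \emph{stabilisation} of $(X,\E)$ is $(X\times\NN,\E^s)$. Any bijection $\NN^2\to\NN$ identifies the double stabilisation with the single one.

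\subsection{Uniform Roe algebras and their ideals}
The algebra $C^*_u(X,\E)$ is the norm closure of the operators with support in $\E$. It contains $\K(\ell^2(X))$, and the projections $\chi_L$ with $L\in\L(\E)$ form an approximate unit. Every ideal in it contains $\K(\ell^2(X))$ and is closed under multiplication by $\ell^\infty(X)$.

\begin{lem}\label{lem:columns}
If $T\in C^*_u(X,\E)$ and $\|T\delta_{x_k}\|_\infty\to0$ for a sequence $(x_k)$ in $X$, then $\|T\delta_{x_k}\|\to0$.
\end{lem}

\begin{proof}
If $T$ is within $\varepsilon$ of an operator supported in $E\in\E$, then $\|T\delta_x\|\leq(\deg E)^{1/2}\|T\delta_x\|_\infty+\varepsilon$ for all $x$.
\end{proof}

The paving theorem \cite[Theorem 6.1]{MSS15} states that for each $\varepsilon>0$ there is $m$ with the following property. For every finite self-adjoint matrix $S$ with zero diagonal, the index set has a partition $D_1,\dots,D_m$ with $\|\chi_{D_i}S\chi_{D_i}\|\leq\varepsilon\|S\|$ for all $i$. Compactness of $\{1,\dots,m\}^D$ extends this to operators on $\ell^2(D)$ for any set $D$. Paving real and imaginary parts, we see that the diagonal of any $S\in\B(\ell^2(D))$ is a norm limit of operators $\sum_i\chi_{D_i}S\chi_{D_i}$ over finite partitions of $D$.

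\begin{lem}\label{lem:paving}
Let $\M\subseteq\B(\ell^2(X),\ell^2(Y))$ be a norm closed $\ell^\infty(Y)$-$\ell^\infty(X)$-bimodule, and put
\[
\I(\M)=\{\supp_\varepsilon(T):T\in\M,\ \varepsilon>0\}.
\]
Then $E\in\I(\M)$ if and only if $E$ has finite degree and $\M$ contains every operator supported in $E$. In particular, $\I(\M)$ is closed under subsets and finite unions. If three such bimodules satisfy $\M_1\M_2\subseteq\M_3$, then $\I(\M_1)\circ\I(\M_2)\subseteq\I(\M_3)$.
\end{lem}

\begin{proof}
Let $T\in\M$, and let $\Gr(\phi)\subseteq\supp_\varepsilon(T)$ be a matching with source $D$. Put $V=\chi_{\Gr(\phi)}$ and $S=V^*T\chi_D$. For a finite partition of $D$ we have
\[
V\sum_i\chi_{D_i}S\chi_{D_i}=\sum_i\chi_{\phi(D_i)}T\chi_{D_i}\in\M.
\]
Hence $Vh\in\M$, where $h$ is the diagonal of $S$. Since $|h|\geq\varepsilon$ on $D$, we obtain $V\ell^\infty(D)\subseteq\M$. Decomposing $\supp_\varepsilon(T)$ into matchings proves one implication. The remaining claims follow from $E=\supp_1(\chi_E)$ and $E\circ F=\supp_1(\chi_E\chi_F)$.
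\end{proof}

Let $I$ be an ideal in $C^*_u(X,\E)$. By Lemma \ref{lem:paving}, $\I(I)\subseteq\E$ is a coarse structure closed under composition with members of $\E$. Hence $I^\circ:=C^*_u(X,\I(I))$ is an ideal contained in $I$. An operator in $I$ with support in $\E$ is the limit of its restrictions to its $\varepsilon$-supports, so it lies in $I^\circ$. This recovers the description of geometric ideals in \cite{CW04}. Moreover, $I\otimes\K$ is an ideal in $C^*_u(X\times\NN,\E^s)=C^*_u(X,\E)\otimes\K$. Looking at the matrix entries with respect to $\NN$ gives
\begin{equation}\label{eq:stable}
\I(I\otimes\K)=\I(I)^s\qquad\text{and}\qquad(I\otimes\K)^\circ=I^\circ\otimes\K.
\end{equation}

An \emph{ideal in a metric space} $(X,d)$ is a family $\L$ of subsets which contains the finite sets and is closed under subsets, finite unions and $R$-neighbourhoods. It determines the coarse structure $\I(\L)=\{E\in\E_d:\r(E)\in\L\}$. The map $\L\mapsto C^*_u(X,\I(\L))$ is a bijection onto the geometric ideals in $C^*_u(X)$ \cite[Theorem 6.3]{CW04}. The \emph{ghostly ideal} of $\L$ \cite{WZ23} is
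\[
\tilde I(\L)=\{T\in C^*_u(X):\r(\supp_\varepsilon(T))\in\L\text{ for all }\varepsilon>0\},
\]
and $\I(\tilde I(\L))=\I(\L)$. When $\L$ consists of the finite sets, this is the \emph{ghost ideal} $I_G$.

\section{Coarse correspondence and stabilisation}\label{sec:corr}

Fix coarse spaces $(X,\E_X)$ and $(Y,\E_Y)$, and put $\L_X=\L(\E_X)$ and $\L_Y=\L(\E_Y)$. It is convenient to keep only the off-diagonal part of a coarse equivalence.

\begin{defn}
A \emph{link} from $X$ to $Y$ is a family $\C$ of subsets of $Y\times X$, closed under subsets and finite unions, such that
\begin{enumerate}
\item[(L1)] $\E_Y\circ\C\subseteq\C$, $\ \C\circ\E_X\subseteq\C$, $\ \C^{-1}\circ\C\subseteq\E_X$ and $\C\circ\C^{-1}\subseteq\E_Y$;
\item[(L2)] each $L\in\L_X$ lies in $\s(C)$ for some $C\in\C$, and each $L'\in\L_Y$ lies in $\r(C)$ for some $C\in\C$.
\end{enumerate}
A relation $R\subseteq Y\times X$ is \emph{locally in $\C$} if $R\cap(Y\times L)$ and $R\cap(L'\times X)$ belong to $\C$ for all $L\in\L_X$ and $L'\in\L_Y$.
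\end{defn}

By (L1), every $C\in\C$ has finite degree, with $\s(C)\in\L_X$ and $\r(C)\in\L_Y$.

\begin{lem}\label{lem:link}
The spaces $X$ and $Y$ are coarsely equivalent if and only if there is a link between them. A bijection whose graph is locally in a link is a bijective coarse equivalence.
\end{lem}

\begin{proof}
Given a coarse structure $\E$ as in Definition \ref{def:A}(1), let $\C$ consist of its entourages in $Y\times X$. Then (L1) is clear. Consider the entourages $E$ for which $(\r(E)\cup\s(E))\cap X\subseteq\s(C)$ for some $C\in\C$. They form a coarse structure containing all entourages in $Y\times(X\sqcup Y)$, so they exhaust $\E$. This and the symmetric argument give (L2).

Conversely, a link contains a non-empty set by (L2), and hence all finite sets by (L1). So the sets $E_X\cup E_Y\cup C_1\cup C_2^{-1}$ with $E_X\in\E_X$, $E_Y\in\E_Y$ and $C_i\in\C$ form a coarse structure on $X\sqcup Y$. If $E\in\E_X$ and $\r(E)\subseteq\s(C)$, then $E\subseteq C^{-1}\circ(C\circ E)$. This and the symmetric inclusion give the generation conditions.

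Finally, let $\Gr(h)$ be locally in $\C$. An entourage $E\in\E_X$ lies in $L\times L$ for some $L\in\L_X$, and then $(h\times h)(E)=\Gr(h|_L)\circ E\circ\Gr(h|_L)^{-1}\in\E_Y$. The same argument applies to $h^{-1}$.
\end{proof}

\begin{prop}\label{prop:swindle}
Let $\C$ be a link, and let $R_1\subseteq R_2\subseteq\cdots\subseteq Y\times X$ be relations of finite degree which are locally in $\C$. Suppose that each $L\in\L_X$ lies in some $\s(R_n)$ and each $L'\in\L_Y$ lies in some $\r(R_n)$. Then $X\times\NN$ and $Y\times\NN$ are bijectively coarsely equivalent.
\end{prop}

\begin{proof}
Put $Z=\{(y,x,n):(y,x)\in R_n\}$. For fixed $x$, there are finitely many triples at each level $n$, and at least one at every sufficiently high level. Enumerating them in order of non-decreasing level defines a bijection $\alpha:Z\to X\times\NN$. In the same way we obtain $\alpha':Z\to Y\times\NN$. Put $h=\alpha'\alpha^{-1}$.

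Fix $L\in\L_X$ and $m\in\NN$. Choose $n_0$ with $L\subseteq\s(R_{n_0})$, and put $n_1=n_0+m$. Suppose that $\alpha(y,x,n)\in L\times[1,m]$. Every level from $n_0$ on contributes a triple over $x$, so $n\leq n_1$. Therefore $(y,x)\in R_{n_1}\cap(Y\times L)$, and $\alpha'(y,x,n)=(y,l)$ with $l\leq n_1\deg R_{n_1}$. Hence the graph of $h|_{L\times[1,m]}$ belongs to $\C^s$, which is a link between the stabilisations. By symmetry $\Gr(h)$ is locally in $\C^s$, and Lemma \ref{lem:link} applies.
\end{proof}

\begin{prop}\label{prop:strong}
If $X\times\NN$ and $Y\times\NN$ are bijectively coarsely equivalent, then $X$ and $Y$ are strongly coarsely equivalent. The converse holds if $\L_X$ and $\L_Y$ are ideals in metric spaces of bounded geometry, with $\E_X=\I(\L_X)$ and $\E_Y=\I(\L_Y)$.
\end{prop}

\begin{proof}
Let $h$ be a bijective coarse equivalence between the stabilisations. Write $h(x,1)=(f(x),l(x))$, and let $g(y)$ be the first coordinate of $h^{-1}(y,1)$. Both $f$ and $g$ take entourages to entourages. For $L\in\L_X$, we have $f(L)\in\L_Y$ and $l$ is bounded on $L$. So $\{((f(x),1),(f(x),l(x))):x\in L\}$ is an entourage. Applying $h^{-1}$ and projecting to $X$ gives $\Gr(gf|_L)\in\E_X$. The condition on $fg$ is symmetric.

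Conversely, let $f$ and $g$ be as in Definition \ref{def:A}(2). Put $G_L=\Gr(f|_L)$, and let $\C$ consist of the subsets of the sets $F\circ G_L$ with $F\in\E_Y$ and $L\in\L_X$. For $E\subseteq L\times L$ we have
\begin{gather*}
G_L\circ E\subseteq(f\times f)(E)\circ G_L,\qquad G_L\circ G_L^{-1}=\Delta_{f(L)},\\
G_L^{-1}\circ F\circ G_L\subseteq\Gr(gf|_L)^{-1}\circ(g\times g)(F)\circ\Gr(gf|_L),\\
\Gr(g|_{L'})^{-1}\subseteq\Gr(fg|_{L'})^{-1}\circ G_{g(L')}.
\end{gather*}
So $\C$ is a link containing $\Gr(g|_{L'})^{-1}$ for all $L'\in\L_Y$. Now put
\[
R_n=\{(f(x),x):d_X(gf(x),x)\leq n\}\cup\{(y,g(y)):d_Y(fg(y),y)\leq n\}.
\]
This has finite degree by bounded geometry. We have $R_n\cap(Y\times L)\subseteq G_L\cup\Gr(g|_{\Nd_n(f(L))})^{-1}$ and a symmetric inclusion, so $R_n$ is locally in $\C$. Since $gf$ has bounded displacement on each $L\in\L_X$, and $fg$ on each $L'\in\L_Y$, Proposition \ref{prop:swindle} applies.
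\end{proof}

\section{Morita equivalences induce coarse equivalences}\label{sec:morita}

In this section and the next, $A$ and $B$ are ideals in $C^*_u(X,\E_X)$ and $C^*_u(Y,\E_Y)$. We put $\L_A=\L(\I(A))=\{L:\chi_L\in A\}$, and define $\L_B$ likewise.

A \emph{concrete bimodule} is a closed subspace $\M\subseteq\B(\ell^2(X),\ell^2(Y))$ with $B\M\subseteq\M$ and $\M A\subseteq\M$, such that $\M^*\M$ and $\M\M^*$ span dense subspaces of $A$ and $B$. Approximate units of $A$ and $B$ then act as approximate units on $\M$. In particular, $\M$ is an $\ell^\infty(Y)$-$\ell^\infty(X)$-bimodule.

\begin{lem}\label{lem:concrete}
\begin{enumerate}
\item If $A$ and $B$ are Morita equivalent, then there is a concrete bimodule.
\item Every isomorphism $A\to B$ is implemented by a unitary $U:\ell^2(X)\to\ell^2(Y)$, and $UA=BU$ is a concrete bimodule.
\item If $\M$ is a concrete bimodule, every projection $q\in B$ is a finite sum $\sum_iS_iS_i^*$ with $S_i\in\M$.
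\end{enumerate}
\end{lem}

\begin{proof}
A faithful irreducible representation of an algebra containing the compact operators is unitarily equivalent to its identity representation. This gives (2).

For (1), let $M$ be a $B$-$A$ imprimitivity bimodule. Rieffel induction preserves faithfulness and irreducibility \cite[Section 3.3]{RW98}, so we may identify $M\otimes_A\ell^2(X)$ with $\ell^2(Y)$ as representations of $B$. The operators $T_m:\xi\mapsto m\otimes\xi$ satisfy $T_m^*T_{m'}=\langle m,m'\rangle_A$ and $T_mT_{m'}^*={}_B\langle m,m'\rangle$. They form a concrete bimodule.

For (3), choose a finite sum with $\|q-\sum_iT_iT_i'^*\|<1$. The element $b=\sum_iq(T_iT_i^*+T_i'T_i'^*)q$ dominates $2\operatorname{Re}\sum_iqT_iT_i'^*q$, so it is invertible in $qBq$. Use the operators $b^{-1/2}T_i$ and $b^{-1/2}T_i'$.
\end{proof}

Call $\M$ \emph{tight} if $\|T\delta_{x_k}\|_\infty\to0$ implies $\|T\delta_{x_k}\|\to0$ for every $T\in\M$ and every sequence $(x_k)$ in $X$. The next proof extends the random diagonal argument of \cite[Section 4]{Zha26a}.

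\begin{prop}\label{prop:tight}
A concrete bimodule $\M$ is tight in each of the following cases:
\begin{enumerate}
\item[(a)] $B$ is geometric;
\item[(b)] $\M=UA$ for a unitary $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose not. After passing to a subsequence, we have $T\in\M$ and vectors $\xi_k=T\delta_{x_k}$ with $\|\xi_k\|\geq c>0$ and $\sum_k\|\xi_k\|_\infty^2<\infty$.

There are operators $S_1,\dots,S_m:\ell^2(X)\to\ell^2(Y)$ such that $S_i^*\M\subseteq A$ and $q=\sum_iS_iS_i^*$ is a diagonal projection with $\|T-qT\|\leq c/2$. In case (b), take $S_1=U$. In case (a), take $q=\chi_{L'}$ for a large $L'\in\L_B$ and apply Lemma \ref{lem:concrete}(3).

Let $u\in\ell^\infty(Y)$ consist of independent uniform signs on the countable set $\bigcup_k\supp(\xi_k)$, and equal $1$ elsewhere. The inequality $\mathbb E|\sum_yu(y)a_y|^4\leq3(\sum_y|a_y|^2)^2$ gives
\[
\mathbb E\|S_i^*u\xi_k\|_4^4\leq3\sum_x\Big(\sum_y|S_i(y,x)|^2|\xi_k(y)|^2\Big)^2\leq3\|S_i\|^4\|\xi_k\|^2\|\xi_k\|_\infty^2.
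\]
For the second inequality, each inner sum is at most $\|S_i\|^2\|\xi_k\|_\infty^2$, and these sums add up to at most $\|S_i\|^2\|\xi_k\|^2$. The right hand side is summable over $i$ and $k$. So for some $u$ we have $\|S_i^*uT\delta_{x_k}\|_\infty\to0$ for every $i$. Since $S_i^*uT\in A$, Lemma \ref{lem:columns} gives $\|S_i^*u\xi_k\|\to0$. This contradicts
\[
\sum_i\|S_i^*u\xi_k\|^2=\|qu\xi_k\|^2=\|q\xi_k\|^2\geq c^2/4.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:link}
If $\M$ and $\M^*$ are tight, then $\I(\M)$ is a link from $(X,\I(A))$ to $(Y,\I(B))$.
\end{prop}

\begin{proof}
Lemma \ref{lem:paving} gives everything except (L2). For $L\in\L_A$, write $\chi_L=\sum_{i=1}^mT_i^*T_i$ with $T_i\in\M$. For each $x\in L$, some $i$ satisfies $\|T_i\delta_x\|^2\geq1/m$. By tightness there is $\varepsilon>0$, independent of $x$ and $i$, such that this forces $\|T_i\delta_x\|_\infty\geq\varepsilon$. Hence $L\subseteq\s(\bigcup_i\supp_\varepsilon(T_i))$. The other half of (L2) is symmetric.
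\end{proof}

A geometric ideal is the uniform Roe algebra of its own coarse space. So it suffices to prove Theorem \ref{thm:main} for $A=C^*_u(X,\E_X)$ and $B=C^*_u(Y,\E_Y)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Coarsely equivalent coarse spaces of bounded geometry have Morita equivalent uniform Roe algebras \cite[Proposition 4.2]{JZ25}. Conversely, a Morita equivalence gives a concrete bimodule $\M$. Both $\M$ and $\M^*$ are tight by Proposition \ref{prop:tight}(a). Now apply Proposition \ref{prop:link} and Lemma \ref{lem:link}.
\end{proof}

\section{Rigidity for ideals}\label{sec:rigid}

Let $A$ and $B$ again be arbitrary ideals, and let $U$ implement an isomorphism between them. Put $\M=UA=BU$ and $\C=\I(\M)$. By Propositions \ref{prop:tight}(b) and \ref{prop:link}, $\C$ is a link. For $L\in\L_A$, (L2) provides a map on $L$ whose graph lies in $\C$. Splitting this graph into matchings $C_i$ gives
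\begin{equation}\label{eq:partition}
\chi_L=\sum_{i=1}^mV_i^*V_i,\qquad V_i=\chi_{C_i}\in\M,\qquad V_iV_i^*=\chi_{\r(C_i)}\in B^\circ.
\end{equation}

\subsection{Geometric parts and stable isomorphisms}

\begin{prop}\label{prop:iso}
We have $UA^\circ U^*=B^\circ$, and the stabilisations of $(X,\I(A))$ and $(Y,\I(B))$ are bijectively coarsely equivalent.
\end{prop}

\begin{proof}
In \eqref{eq:partition} we have $V_iU^*\in B$, so
\[
U\chi_LU^*=\sum_i(V_iU^*)^*\chi_{\r(C_i)}(V_iU^*)\in B^\circ.
\]
The projections $\chi_L$ form an approximate unit of $A^\circ$, and $B^\circ$ is an ideal in $B$. Hence $UA^\circ U^*\subseteq B^\circ$, and equality follows by symmetry.

Put $R_n=\supp_{1/n}(U)$. This has finite degree. It is locally in $\C$, because $U\chi_L$ and $\chi_{L'}U$ belong to $\M$ for $L\in\L_A$ and $L'\in\L_B$. The columns of $U\chi_L$ over $L$ are unit vectors, so tightness gives $L\subseteq\s(R_n)$ for some $n$. Symmetrically, $L'\subseteq\r(R_n)$ for some $n$. Now apply Proposition \ref{prop:swindle}.
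\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideals} and Theorem \ref{thm:main}(2)]
Apply Proposition \ref{prop:iso} to $I_X$ and $I_Y$, or to $I_X\otimes\K$ and $I_Y\otimes\K$ using \eqref{eq:stable}. This proves the claims on geometric parts. Double and single stabilisations agree, so in both cases the stabilisations of $(X,\I(I_X))$ and $(Y,\I(I_Y))$ are bijectively coarsely equivalent. Conversely, such a bijection gives a permutation unitary conjugating $I_X^\circ\otimes\K$ onto $I_Y^\circ\otimes\K$. The statements on strong coarse equivalence follow from Proposition \ref{prop:strong}.
\end{proof}

\subsection{From isomorphisms to bijections}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
A bijective coarse equivalence induces an isomorphism by conjugation. Conversely, let $A$ and $B$ be geometric and $\sigma$-unital, with $U$, $\M$ and $\C$ as above.

If $(e_n)$ is a countable approximate unit of $A$, then every $L\in\L_A$ lies in some $\r(\supp_{1/2}(e_n))$. So $\L_A$ has an increasing cofinal sequence $(L_n)$. Likewise $\L_B$ has one, say $(L_n')$. Also, the operators with support in $\C$ are dense in $\M$. Indeed, any $T\in\M$ is approximated by some $T\chi_L=\sum_i(TV_i^*)V_i$, and $TV_i^*$ belongs to the geometric ideal $B$.

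Put $p_n=1-\chi_{L_n}$ and $q_n=1-\chi_{L_n'}$, with $p_0=1$ and $q_0=1$. Since $U-q_nUp_n=\chi_{L_n'}U+q_nU\chi_{L_n}\in\M$, we have
\[
U_n:=q_{n-1}Up_{n-1}-q_nUp_n\in q_{n-1}\M p_{n-1}.
\]
Choose $T_n=q_{n-1}T_np_{n-1}$ with support in $\C$ and $\|T_n-U_n\|\leq2^{-n-1}$. Then $T=U+\sum_n(T_n-U_n)$ is invertible. Since $\sum_{i\leq n}U_i=U-q_nUp_n$, we obtain
\[
T\chi_{L_n}=\sum_{i\leq n}T_i\chi_{L_n}\qquad\text{and}\qquad\chi_{L_n'}T=\sum_{i\leq n}\chi_{L_n'}T_i.
\]
So $\supp(T)$ is locally in $\C$. In particular, it is a locally finite bipartite graph. Since $T$ and $T^*$ are injective, every finite set of vertices on either side has at least as many neighbours as elements. Hall's theorem gives injections $X\to Y$ and $Y\to X$ along edges. The Cantor--Schr\"oder--Bernstein construction turns them into a bijection $h$ with $\Gr(h)\subseteq\supp(T)$. Lemma \ref{lem:link} completes the proof.
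\end{proof}

\section{Examples beyond countable generation}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
The space $X$ is countable and unbounded. Choose an infinite subset $Z$ such that, for each $R$, only finitely many pairs of distinct points of $Z$ are within distance $R$. Fix a family $\mathcal A$ of $\mathfrak c=2^{\aleph_0}$ infinite subsets of $Z$ with pairwise finite intersections. For $\mathcal F\subseteq\mathcal A$ of cardinality $\mathfrak c$, let $\L_{\mathcal F}$ be the ideal in $(X,d)$ generated by $\mathcal F$, and let $I_{\mathcal F}$ be its geometric ideal. For $D\subseteq Z$, the set $\Nd_R(D)\cap Z$ differs from $D$ by a finite set. Hence $\L_{\mathcal F}\cap\mathcal A=\mathcal F$, and we obtain $2^{\mathfrak c}$ distinct ideals.

Given two such families, choose a bijection $D\mapsto D'$ from $\mathcal F$ to $\mathcal F'$, and bijections $f_D:D\to D'$. Let $\C$ consist of the subsets of the sets
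\[
E\circ\big(\Gr(f_{D_1})\cup\dots\cup\Gr(f_{D_m})\big)\circ E\qquad(E\in\E_d,\ D_i\in\mathcal F).
\]
The relation $\Gr(f_{D_1})\circ E\circ\Gr(f_{D_2})^{-1}$ is finite when $D_1\neq D_2$. When $D_1=D_2$, it lies in $\Delta_{D_1'}$ up to a finite set. Together with the symmetric statement this gives (L1), and (L2) is clear. So all the ideals $I_{\mathcal F}$ are Morita equivalent by Theorem \ref{thm:main}(1).

A stable isomorphism between two of them is implemented by a unitary on the separable space $\ell^2(X\times\NN)$. There are only $\mathfrak c$ such unitaries, so each stable isomorphism class contains at most $\mathfrak c$ of our ideals. Hence there are $2^{\mathfrak c}$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
For $n\in\NN$, let $X_n$ be the interval of $2^{n+1}-1$ integers starting at $4^n$, and put $Y_n=X_n\setminus\{4^n\}$. Give $X=\bigcup_nX_n$ and $Y=\bigcup_nY_n$ the metric of $\NN$. Let $\L_X$ and $\L_Y$ consist of their subsets $L$ of upper Banach density zero, that is,
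\[
\lim_{m\to\infty}\ \sup_a\ \frac{|L\cap[a,a+m)|}{m}=0.
\]
These are ideals in the spaces. Their geometric ideals satisfy $I_Y=\chi_YI_X\chi_Y$.

Split $X_n$ from left to right into intervals $S_{n,0},\dots,S_{n,n}$ with $|S_{n,j}|=2^j$. Let $\xi_{n,j}$ be the normalised indicator function of $S_{n,j}$. Choose a bijection
\[
\pi:\{(n,j):0\leq j\leq n\}\longrightarrow\{(n,j):1\leq j\leq n\}
\]
with $\pi(n,j)=(n,j+1)$ whenever $2j<n$. This is possible because infinitely many indices remain on both sides. Define $U\xi_{n,j}=\xi_{\pi(n,j)}$, and let $U$ be the identity on the orthogonal complement of these vectors. Then $U$ is an isometry on $\ell^2(X)$ with $UU^*=\chi_Y$.

Let $Q$ be the projection onto the closed span of all $\xi_{n,j}$, and let $Q_J$ be the projection onto the closed span of those with $j\leq J$. Then $U=1+(U-1)Q$ and $U^*=1+(U^*-1)Q$. For all but finitely many $(n,j)$ with $j\leq J$, we have $U\xi_{n,j}=\xi_{n,j+1}$, and $U^*\xi_{n,j}$ is $\xi_{n,j-1}$ or $0$. So $(U-1)Q_J$ and $(U^*-1)Q_J$ have finite propagation. For $L\in\L_X$,
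\[
\|(Q-Q_J)\chi_L\|^2=\sup_{n\geq j>J}2^{-j}|L\cap S_{n,j}|\longrightarrow0\qquad(J\to\infty).
\]
Hence $U\chi_L$ and $U^*\chi_L$ belong to $C^*_u(X)\chi_L\subseteq I_X$. So $U$ is a multiplier of $I_X$, and $UI_XU^*=\chi_YI_X\chi_Y=I_Y$.

Suppose that $h:(X,\I(\L_X))\to(Y,\I(\L_Y))$ is a bijective coarse equivalence. Every infinite set of pairs $(x,x+1)$ in $X$ has an infinite subset in $\I(\L_X)$, whose image under $h\times h$ lies in a band. A band contains only finitely many pairs from different intervals $Y_m$. So for all but finitely many pairs $(x,x+1)$, the points $h(x)$ and $h(x+1)$ lie in the same $Y_m$. Thus for large $n$, $h$ maps $X_n$ into a single $Y_m$, and $m\to\infty$ with $n$. The same argument for $h^{-1}$ gives $h(X_n)=Y_m$ for large $n$. This is impossible, since $|X_n|$ is odd and $|Y_m|$ is even.
\end{proof}

\section{Morita equivalences between ghostly ideals}\label{sec:ghost}

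This section proves Theorem \ref{thm:ghost}. We shall see that on suitable random graphs, an operator of propagation one has only boundedly many eigenvalues a fixed distance below the spectrum of its lift to the covering tree.

For an operator $C$ on $\ell^2(V;\CC^k)$, let $C_Z$ denote its compression to $Z\subseteq V$. The inverse $C_Z^{-1}$ is taken on $\ell^2(Z;\CC^k)$ and extended by zero. If $V$ is the vertex set of a finite loopless $4$-regular graph and $C$ is positive and invertible, put
\[
\beta(C)=\sum_{e}\log\det C_e-3\sum_{v}\log\det C_v,
\]
where $e$ runs over the edges and $v$ over the vertices. This is the Bethe approximation to $\log\det C$. Traces are not normalised.

\subsection{A determinant inequality for random graphs}
Let $|V|=n$, and let $\sigma=(\sigma_1,\sigma_2)$ be a pair of independent uniformly random permutations of $V$. Let $\Gamma_\sigma$ be the $4$-regular multigraph with an edge from $v$ to $\sigma_s(v)$ for each $s$ and $v$.

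\begin{prop}\label{prop:det}
Given $k,M\in\NN$ and $\eta>0$, there is $\delta>0$ such that the following holds with probability at least $1-e^{-n}$. If $\Gamma_\sigma$ has no loops, then
\[
\log\det C\leq\beta(C)+3\eta n
\]
for every operator $C\geq1$ on $\ell^2(V;\CC^k)$ with $C_v\leq M$ for all $v$ and $\|C\|_{\HS}^2\leq\delta n^2$.
\end{prop}

\begin{proof}
Conjugating $C$ by $\bigoplus_vC_v^{-1/2}$ changes both sides by the same amount and does not increase $\|C\|_{\HS}$. So we may assume instead that $C_v=1$ for all $v$ and $C\geq1/M$. Then $\|C(v,w)\|\leq\theta:=1-1/M$ for $v\neq w$.

\emph{Choice of constants.} For a $k\times k$ matrix $W$ with $\|W\|\leq\theta$, let $\gamma_W$ be the centred complex Gaussian measure on $\CC^k\oplus\CC^k$ with covariance $\hat W=\left(\begin{smallmatrix}1&W\\W^*&1\end{smallmatrix}\right)$. Its density with respect to $\gamma_0$ is
\[
\rho_W(z)=(\det\hat W)^{-1}\exp\langle(1-\hat W^{-1})z,z\rangle\leq M^{2k}\exp\Big(\frac{\theta}{1+\theta}\|z\|^2\Big).
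\]
Note that $2\theta/(1+\theta)<1$. By Cauchy--Schwarz, there is therefore a constant $c$ such that $\mathbb E\rho_W(z_1,z_2)\leq c$ for standard Gaussian vectors $z_1,z_2$ with any joint law. By dominated convergence, the functions
\[
a(W,W')=\int\log\rho_W\,d\gamma_{W'}\qquad\text{and}\qquad b(W,W')=\int\rho_W\,d\gamma_{W'}
\]
are continuous. They satisfy $a(W,W)=-\log\det\hat W$ and $b(W,0)=1$.

By compactness, choose a finite set $\W$ such that each $W'$ admits $W\in\W$ with $a(W,W')\geq-\log\det\hat{W'}-\eta$. Choose $N\in\NN$ with $3+2\log(3|\W|)\leq\eta N$. Choose $0<\kappa<1$ such that $b(W,W')^N\leq2$ whenever $\|W'\|\leq\kappa$, and put $\delta=\kappa^2c^{-N}$.

\emph{The good event.} For $\mathbf W=(W_{s,v})\in\W^{2n}$ and $z=(z^i_v)\in(\CC^k)^{N\times V}$, put
\[
r_{s,v}(w)=\prod_{i=1}^N\rho_{W_{s,v}}(z^i_v,z^i_w),\qquad F_{\sigma,\mathbf W}(z)=\prod_{s,v}\frac{r_{s,v}(\sigma_s(v))}{\frac1n\sum_wr_{s,v}(w)}.
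\]
The average of $F_{\sigma,\mathbf W}(z)$ over all pairs $\sigma$ of \emph{maps} $V\to V$ is $1$. So its average over pairs of permutations is at most $(n^n/n!)^2\leq e^{2n}$. Let $\gamma$ be the standard Gaussian measure in $z$. By Markov's inequality, with probability at least $1-e^{-n}$,
\begin{equation}\label{eq:good}
\int F_{\sigma,\mathbf W}\,d\gamma\leq e^{3n}|\W|^{2n}\qquad\text{for all }\mathbf W.
\end{equation}

\emph{The inequality.} Fix a loopless $\sigma$ satisfying \eqref{eq:good}, and let $C$ be given. Choose $W_{s,v}\in\W$ for $W'=C(v,\sigma_s(v))$ as above. Let $\mu$ be the law of $N$ independent centred complex Gaussian vectors with covariance $C$. Since $C_v=1$, we have $\int\log(d\mu/d\gamma)\,d\mu=-N\log\det C$. Jensen's inequality applied to $F_{\sigma,\mathbf W}\,d\gamma/d\mu$ gives
\[
\int\log F_{\sigma,\mathbf W}\,d\mu\leq-N\log\det C+n(3+2\log|\W|).
\]
On the other hand, the numerators in $F_{\sigma,\mathbf W}$ contribute at least $-N\beta(C)-2N\eta n$ to this integral. For the denominators, note that $\int r_{s,v}(w)\,d\mu\leq2$ when $\|C(v,w)\|\leq\kappa$. There are at most $c^{-N}n^2$ other pairs $(v,w)$, and for these the integral is at most $c^N$. By concavity of the logarithm,
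\[
\sum_{s,v}\int\log\Big(\frac1n\sum_wr_{s,v}(w)\Big)d\mu\leq2n\log\Big(\frac1{2n^2}\sum_{s,v,w}\int r_{s,v}(w)\,d\mu\Big)\leq2n\log3.
\]
Combining these estimates and dividing by $N$ proves the proposition.
\end{proof}

\begin{lem}\label{lem:graphs}
There are simple graphs $\Gamma_j$ of the form $\Gamma_\sigma$, on vertex sets $V_j$ with $n_j=|V_j|\to\infty$, such that:
\begin{enumerate}
\item[(G1)] their girths tend to infinity;
\item[(G2)] their second largest adjacency eigenvalues are at most $3.5$;
\item[(G3)] for each $\eta>0$ there is $\delta>0$ such that, for large $j$, every $S\subseteq V_j$ with $|S|\leq\delta n_j$ spans at most $(1+\eta)|S|$ edges;
\item[(G4)] if operators $C_j\geq1$ on $\ell^2(V_j;\CC^k)$, given along a subsequence, have uniformly bounded diagonal entries and $\|C_j\|_{\HS}=o(n_j)$, then $\log\det C_j\leq\beta(C_j)+o(n_j)$.
\end{enumerate}
\end{lem}

\begin{proof}
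For fixed $g$, the numbers of cycles of lengths $1,\dots,g$ in $\Gamma_\sigma$ converge jointly to independent Poisson variables \cite{DJPP13}. So the girth exceeds $g$ with probability bounded away from zero as $n\to\infty$. By Friedman's theorem \cite[Theorem 1.1]{Fri08}, the second eigenvalue is at most $2\sqrt3+0.01$ with probability tending to one.

The probability that some set of $m$ vertices spans more than $(1+\eta)m$ edges is at most
\[
\binom nm\,4^m\,(m/n)^{(1+\eta)m}\leq\big(4e(m/n)^\eta\big)^m.
\]
If $4e\delta^\eta\leq1/2$, the sum of these bounds over $1\leq m\leq\delta n$ tends to zero.

For $n$ large enough we can therefore choose $\Gamma_j$ of girth greater than $j+2$ which satisfies (G2), the edge bound, and the conclusion of Proposition \ref{prop:det}, for all integers $k,M,1/\eta\leq j$.
\end{proof}

\subsection{Operators of propagation one}
Let $H$ be an operator of propagation at most one on $\ell^2(V_j;\CC^k)$. Its \emph{lift} $\tilde H$ to the universal covering tree of $\Gamma_j$ has the same entries on vertices and edges, and no others. The Schur test gives $\|\tilde H\|\leq5\|H\|$. If an operator on the tree commutes with the deck transformations, its compressions to the lifts of a vertex $v$ or an edge $e$ all agree. We denote them by the subscripts $v$ and $e$, so that $\beta$ makes sense for such operators too. The following identities are familiar from Gaussian belief propagation.

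\begin{lem}\label{lem:tree}
Suppose that $\tilde H$ is positive and invertible, and put $\tilde G=\tilde H^{-1}$. Then
\[
H=\sum_e\tilde G_e^{-1}-3\sum_v\tilde G_v^{-1}\qquad\text{and}\qquad\beta(\tilde G)=\sum_v\tr(\log\tilde G)_v.
\]
\end{lem}

\begin{proof}
For adjacent vertices $v,w$ of the tree, let $Z(v,w)$ be the component of $w$ after the edge $vw$ is removed. Put $\Sigma_{v,w}=\tilde H(v,w)\,\tilde H_{Z(v,w)}^{-1}(w,w)\,\tilde H(w,v)$. Let $Z$ be a vertex or an edge. By the Schur complement formula, $\tilde G_Z^{-1}$ is obtained from $\tilde H_Z$ by subtracting $\Sigma_{v,w}$ from the $(v,v)$ entry for each $v\in Z$ and each neighbour $w\notin Z$ of $v$. In $\sum_e\tilde G_e^{-1}$, each $\Sigma_{v,w}$ thus occurs three times, each diagonal entry of $H$ four times, and each off-diagonal entry once. This proves the first identity.

For $0\leq t\leq1$, put $\tilde H_t=1-t+t\tilde H$ and $\tilde G_t=\tilde H_t^{-1}$. These operators commute with each other. The first identity for $\tilde H_t$ gives
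\[
\frac d{dt}\beta(\tilde G_t)=\sum_v\tr\Big(\tilde H_t\,\frac{d\tilde G_t}{dt}\Big)_v=\frac d{dt}\sum_v\tr(\log\tilde G_t)_v.
\]
Both sides of the second identity vanish at $t=0$, so it holds at $t=1$.
\end{proof}

Let $Y=\bigsqcup_jV_j$ carry a metric which restricts to the graph metrics and satisfies $d(V_j,Y\setminus V_j)\geq j+1$. The \emph{averaging projection} $P$ is the projection onto the functions which are constant on each $V_j$. By (G2), it is a continuous function of the adjacency operator, so $P\in C^*_u(Y)$. Let $J$ be the ideal it generates. Then $\K(\ell^2(Y))\subsetneq J\subseteq I_G$.

\begin{prop}\label{prop:positive}
Let $T=\bigoplus_jT_j\in M_k(C^*_u(Y))$ be self-adjoint and of propagation at most one. If $T$ is positive modulo $M_k(I_G)$, then it is positive modulo $M_k(J)$.
\end{prop}

\begin{proof}
Assume that $\|T\|\leq1/2$. Fix $0<\varepsilon<1/4$ and put $H=T+2\varepsilon$, so that $\|H\|\leq1$. We show that the spectral projection $\Pi=\bigoplus_j\Pi_j$ of $H$ for $(-\infty,-\varepsilon]$ belongs to $M_k(J)$. Then $T\geq-3\varepsilon$ modulo $M_k(J)$, and the proposition follows. We write $n=n_j$, and $o(\cdot)$ refers to $j\to\infty$.

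\emph{Step 1: $\tilde H_j\geq\varepsilon$ for large $j$.} Fix $R\geq2$. For large $j$, every subtree of diameter at most $2R$ in the covering tree embeds in $\Gamma_j$ as an induced subgraph. The negative part of $T$ is a ghost, so the compressions of $\tilde T_j$ to these subtrees are bounded below by $-o(1)$, uniformly.

Let $\xi$ be a unit vector on the tree, and fix a root. For some residue class modulo $R$, the vertices whose distance from the root lies in that class carry at most $1/R$ of $\|\xi\|^2$. Removing them leaves components of diameter at most $2R$. Hence $\langle\tilde T_j\xi,\xi\rangle\geq-5R^{-1/2}-o(1)$. Now take $R$ large.

\emph{Step 2: there is $\delta>0$ such that, for large $j$, we have $\langle H_j\xi,\xi\rangle\geq\frac\varepsilon2\|\xi\|^2$ whenever $\xi$ is supported on at most $\delta n$ vertices.} Choose $\eta>0$ with $\varepsilon(1-2\eta)-2\sqrt{2\eta}\geq\varepsilon/2$, and take $\delta$ from (G3). Let $j$ be so large that the girth exceeds $1/\eta$.

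List the support of $\xi$ as $v_1,v_2,\dots$ in order of non-increasing $\|\xi(v)\|$. Let $b_m$ be the cycle rank of the subgraph induced on $v_1,\dots,v_m$, with $b_0=0$. A component $Z$ containing a cycle has $|Z|>1/\eta$, so its cycle rank is at most $\eta|Z|+1\leq2\eta|Z|$. Thus $b_m\leq2\eta m$.

Put $F=\{v_m:b_m=b_{m-1}\}$. The last vertex of any cycle raises the cycle rank, so $F$ induces a forest. At most $2\eta m$ of the first $m$ vertices lie outside $F$. Summation by parts therefore gives $\|\xi-\chi_F\xi\|^2\leq2\eta\|\xi\|^2$. Each component of $F$ lifts to the covering tree, so Step 1 gives $\langle H_j\chi_F\xi,\chi_F\xi\rangle\geq\varepsilon\|\chi_F\xi\|^2$. The claim follows from the choice of $\eta$.

\emph{Step 3: for each $\kappa>0$ there is $M$ such that, for large $j$, we have $\|\chi_S\xi\|\leq\kappa$ whenever $|S|\leq n/M$ and $\xi$ is a unit eigenvector of $H_j$ with negative eigenvalue.} Choose $R\in\NN$ with $8/(\varepsilon R)\leq\kappa^2$, and choose $M\geq5^R/\delta$. The function $h=\max(0,1-d(\cdot,S)/R)$ on $V_j$ is supported on at most $\delta n$ vertices, and $\|[H_j,h]\|\leq4/R$. By Step 2,
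\[
\tfrac\varepsilon2\|\chi_S\xi\|^2\leq\tfrac\varepsilon2\|h\xi\|^2\leq\langle H_jh\xi,h\xi\rangle\leq\langle hH_j\xi,h\xi\rangle+4/R\leq4/R.
\]

\emph{Step 4: the ranks $K_j$ of the projections $\Pi_j$ are bounded.} Suppose that $K_j\to\infty$ along a subsequence. Take $M$ from Step 3 for $\kappa=\varepsilon/4$. The operator $D_0=(n/K_j)\Pi_j$ has trace $n$, so the set $S=\{v:\tr(D_0)_v>M\}$ has at most $n/M$ elements. Put $D=(1-\chi_S)D_0(1-\chi_S)\geq0$. Applying Step 3 to an orthonormal eigenbasis of the range of $\Pi_j$ gives the first of the following estimates, and the other two are immediate:
\begin{equation}\label{eq:D}
\tr(H_jD)\leq-\varepsilon n/2,\qquad\tr D_v\leq M,\qquad\|D\|_{\HS}\leq nK_j^{-1/2}=o(n).
\end{equation}

Put $\phi(x)=1/\max(x,\varepsilon)$ and $G=\phi(H_j)$, so that $1\leq G\leq1/\varepsilon$. By Step 1, $\phi(\tilde H_j)=\tilde H_j^{-1}$. Approximate $\phi$ and $\log\phi$ by polynomials on $[-5,5]$ and use (G1). This shows that the entries of $G$ and $\log G$ on vertices and edges agree, uniformly up to $o(1)$, with those of $\tilde H_j^{-1}$ and its logarithm. Lemma \ref{lem:tree} now yields
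\[
\beta(G)=\log\det G+o(n),\qquad\sum_e\tr(G_e^{-1}D_e)-3\sum_v\tr(G_v^{-1}D_v)=\tr(H_jD)+o(n).
\]

Fix $t>0$. By \eqref{eq:D}, property (G4) applies to $G+tD$, and so
\[
\beta(G+tD)\geq\log\det(G+tD)-o(n)\geq\log\det G-o(n)=\beta(G)-o(n).
\]
On the other hand, for each vertex or edge $Z$ we have $G_Z\geq1$ and $\tr D_Z\leq2M$. Hence
\[
\big|\log\det(G_Z+tD_Z)-\log\det G_Z-t\tr(G_Z^{-1}D_Z)\big|\leq2M^2t^2.
\]
Summing over the $2n$ edges and $n$ vertices gives
\[
\beta(G+tD)\leq\beta(G)-t\varepsilon n/2+10M^2t^2n+o(n).
\]
The two bounds contradict each other when $t<\varepsilon/(20M^2)$.

\emph{Step 5: $\Pi\in M_k(J)$.} By Step 4, we can write $\Pi_j=\sum_{i=1}^K\xi_{j,i}\xi_{j,i}^*$, where $K$ is independent of $j$ and each $\xi_{j,i}$ is a unit eigenvector or zero. Given $\kappa>0$, take $M$ from Step 3. Obtain $\xi_{j,i}'$ from $\xi_{j,i}$ by deleting the values with $\|\xi_{j,i}(v)\|^2>M/n_j$. Then $\|\xi_{j,i}-\xi_{j,i}'\|\leq\kappa$ for large $j$. The function $h_i$ equal to $n_j^{1/2}\xi_{j,i}'$ on $V_j$ is bounded, so $\sum_ih_iPh_i^*\in M_k(J)$. Up to a finite rank operator, this sum is within $2K\kappa$ of $\Pi$. Since $\kappa$ is arbitrary, $\Pi\in M_k(J)$.
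\end{proof}

\subsection{The ghost ideal}
We pass from propagation one to the whole algebra by Pisier's linearisation argument \cite{Pis96}.

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
Let $\mathcal S\subseteq C^*_u(Y)$ be the operator system of operators of propagation at most one. Let $q$ be the quotient map by $I_G$, and let $\pi$ be a unital representation of $C^*_u(Y)$ with kernel $J$. By Proposition \ref{prop:positive}, the map $q(T)\mapsto\pi(T)$ is well defined, unital and completely positive on $q(\mathcal S)$. Arveson's theorem extends it to a unital completely positive map $\psi$ on $C^*_u(Y)/I_G$.

The system $\mathcal S$ contains the diagonal unitaries and the two permutation unitaries which define the graphs. Their images under $q$ generate $C^*_u(Y)/I_G$. The map $\psi$ sends these images to unitaries, so they lie in its multiplicative domain (see \cite[Theorems 3.18 and 7.5]{Pau02}). Thus $\psi$ is a $*$-homomorphism and $\psi\circ q=\pi$. It follows that $I_G=J$.

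Now let $X=\{j^2:j\in\NN\}$, so that $C^*_u(X)=\ell^\infty(X)+\K(\ell^2(X))$. A finite propagation operator on $Y$ is block diagonal up to finite rank. Hence $PC^*_u(Y)P\cong C^*_u(X)$; see \cite{Zha26b} for more general corners of this kind. Since $P$ is full in $I_G$, the ideal $I_G$ is Morita equivalent to $C^*_u(X)$, which is the ghostly ideal of the family of all subsets of $X$. However, $\I(I_G)$ consists of the finite sets. A link from $(X,\E_d)$ to $(Y,\I(I_G))$ would contain a relation of finite degree with infinite source and finite range, which is impossible. So Morita equivalence does not imply coarse equivalence.

Finally, give both $X$ and $Y$ the ideal of finite subsets. Any bijection is then a coarse equivalence between the associated coarse spaces. The ghostly ideals are $\K(\ell^2(X))$ and $I_G$. The first is simple and the second is not, so they are not Morita equivalent.
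\end{proof}

One classification problem is not settled here. By Theorems \ref{thm:main} and \ref{thm:sharp}, isomorphism of geometric ideals is implied by bijective coarse equivalence, implies strong coarse equivalence, and differs from the former. We do not have a geometric description of it without $\sigma$-unitality.

\begin{question}
Which relation between the associated coarse spaces corresponds to isomorphism of geometric ideals which are not $\sigma$-unital?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aus25} T.~Austin, \emph{Annealed almost periodic entropy}, preprint, 2025.

\bibitem{BS19} \'A.~Backhausz and B.~Szegedy, \emph{On the almost eigenvectors of random regular graphs}, Ann. Probab. 47 (2019), 1677--1725.

\bibitem{BBFKVW22} F.~P.~Baudier, B.~M.~Braga, I.~Farah, A.~Khukhro, A.~Vignati and R.~Willett, \emph{Uniform Roe algebras of uniformly locally finite metric spaces are rigid}, Invent. Math. 230 (2022), 1071--1100.

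\bibitem{Bow10} L.~Bowen, \emph{The ergodic theory of free group actions: entropy and the $f$-invariant}, Groups Geom. Dyn. 4 (2010), 419--432.

\bibitem{BF21} B.~M.~Braga and I.~Farah, \emph{On the rigidity of uniform Roe algebras over uniformly locally finite coarse spaces}, Trans. Amer. Math. Soc. 374 (2021), 1007--1040.

\bibitem{BFV22} B.~M.~Braga, I.~Farah and A.~Vignati, \emph{General uniform Roe algebra rigidity}, Ann. Inst. Fourier 72 (2022), 301--337.

\bibitem{CW04} X.~Chen and Q.~Wang, \emph{Ideal structure of uniform Roe algebras of coarse spaces}, J. Funct. Anal. 216 (2004), 191--211.

\bibitem{DJPP13} I.~Dumitriu, T.~Johnson, S.~Pal and E.~Paquette, \emph{Functional limit theorems for random regular graphs}, Probab. Theory Related Fields 156 (2013), 921--975.

\bibitem{Fri08} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. 195 (2008), no.~910.

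\bibitem{GQW26} L.~Guo, J.~Qian and Q.~Wang, \emph{Ultrarank and ideal structure of uniform Roe algebras}, arXiv:2611.34387.

\bibitem{JZ25} B.~Jiang and J.~Zhang, \emph{Rigidity for geometric ideals in uniform Roe algebras}, J. Operator Theory 94 (2025), 35--64. Numbering refers to arXiv:2307.06525.

\bibitem{MSS15} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. 182 (2015), 327--350.

\bibitem{MV24} D.~Mart\'inez and F.~Vigolo, \emph{A rigidity framework for Roe-like algebras}, arXiv:2403.13624.

\bibitem{Pau02} V.~Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge University Press, 2002.

\bibitem{Pis96} G.~Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^*$-norms}, J. Operator Theory 35 (1996), 317--335.

\bibitem{RW98} I.~Raeburn and D.~P.~Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Amer. Math. Soc., 1998.

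\bibitem{Roe03} J.~Roe, \emph{Lectures on coarse geometry}, Amer. Math. Soc., 2003.

\bibitem{STY02} G.~Skandalis, J.-L.~Tu and G.~Yu, \emph{The coarse Baum--Connes conjecture and groupoids}, Topology 41 (2002), 807--834.

\bibitem{SW13} J.~\v{S}pakula and R.~Willett, \emph{On rigidity of Roe algebras}, Adv. Math. 249 (2013), 289--310.

\bibitem{Vig26} A.~Vignati, \emph{The rigidity problem for uniform Roe algebras}, arXiv:2602.01998.

\bibitem{WZ23} Q.~Wang and J.~Zhang, \emph{Ghostly ideals in uniform Roe algebras}, arXiv:2301.04921.

\bibitem{WW20} S.~White and R.~Willett, \emph{Cartan subalgebras in uniform Roe algebras}, Groups Geom. Dyn. 14 (2020), 949--989.

\bibitem{Zha26a} T.~Zhang, \emph{Isomorphism rigidity of uniform Roe algebras over arbitrary uniformly locally finite coarse spaces}, arXiv:2607.15096.

\bibitem{Zha26b} T.~Zhang, \emph{On the embedding rigidity problem for uniformly locally finite coarse spaces}, arXiv:2607.16949.

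\end{thebibliography}

\end{document}
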